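\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bdy}{\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\fakethm}[2]{\medskip\noindent{\bf Theorem~\ref{#1}.}~{\em #2}\medskip}

\begin{document}

\title{High distance knots via intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Minsky, Moriah and Schleimer that knot exteriors in $S^3$ have Heegaard splittings of every genus $g\ge 2$ and unbounded distance. The knots are obtained by twisting along two disks, and their distance is estimated by counting intersections.
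\end{abstract}

\maketitle

\section{Introduction}

This note concerns knots in the three-sphere whose exteriors have Heegaard splittings of large Hempel distance. Hempel~\cite{Hempel}, building on work of Kobayashi~\cite{Kobayashi}, showed that distance is unbounded when the manifold is allowed to vary. To stay in $S^3$ one must move a knot by homeomorphisms of a handlebody of the standard splitting, and these give much less freedom. Minsky, Moriah and Schleimer~\cite[Theorem~3.1]{MMS} showed that they suffice. We give a new proof of their result:

\fakethm{Thm:Main}{Let $g\ge 2$ and $n\ge 1$. Then some knot in $S^3$ has an exterior with a genus $g$ Heegaard splitting of distance greater than $n$.}

As observed in~\cite{MMS}, this combines with a theorem of Tomova~\cite{Tomova} to give the following. We recall the deduction in Section~\ref{Sec:Decompositions}.

\fakethm{Thm:GB}{Given $t,b\ge 1$, some knot in $S^3$ of tunnel number $t$ admits no $(t,b)$--decomposition.}

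The original proof of Theorem~\ref{Thm:Main} finds a special meridian with the help of two train tracks, whose properties are read from diagrams. It then builds a pseudo-Anosov map, places its laminations outside the closures of two disk sets, and applies Hempel's limiting argument in the space of projective measured laminations. Campisi and Rathbun~\cite{CR} extended the theorem to other closed manifolds, and Ichihara and Saito~\cite{IS} to bridge splittings, by the same route. The genus two case is also due to Johnson and Thompson~\cite{JT}.

The proof below uses no train tracks, laminations, pseudo-Anosov theory or coarse geometry. Apart from basic facts about curves and handlebodies, it quotes only the textbook inequality~\eqref{Eq:Twist} for intersection numbers under Dehn twists. Two observations make this possible. First, if one handlebody of $S^3$ is viewed as a thickened planar surface $F$, then $\bdy F$ consists of meridians of the other and runs once along every seam of a pants decomposition. This removes the need to search for such curves. Second, for a filling pair of curves, the usual ping-pong sets are nested with room to spare in the curve graph. This replaces the limiting argument, and shows that the $n$th knot of our sequence has distance at least $2n-1$.

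Several ingredients are borrowed. The plan of moving a core by a homeomorphism of its handlebody, the use of waves to exclude meridians, and the band sum in Step~1 come from~\cite{MMS}. Our balanced curves are Kobayashi's curves of full type~\cite{Kobayashi}, described numerically. Pairs of pants decompositions with property $(*)$ below were used in~\cite{CR}, where they are constructed for irreducible splittings. The ping-pong sets and Lemma~\ref{Lem:Product} appear in Hamidi-Tehrani's work on groups generated by twists~\cite{HT}. Masur and Minsky~\cite{MM} bounded distance from below by nesting, in their case of train tracks. Dehn twists have also been used to produce large distance, by other methods and without fixing the ambient manifold, in~\cite{Evans,LM,Yoshizawa,AT}.

\subsection*{Further questions}

Our argument uses the three-sphere only to obtain $(*)$. Any splitting of a closed orientable manifold that has genus at least two and satisfies $(*)$ therefore has cores of arbitrarily high distance, without stabilization. Which reducible splittings satisfy $(*)$ for some choice of pants decompositions?

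\section{Preliminaries}

Throughout, $S$ is a closed orientable surface of genus $g\ge2$. A {\em curve} is an essential simple closed curve in $S$, usually taken up to isotopy. A {\em multicurve} is a set of disjoint, pairwise non-isotopic curves.

\subsection{Complexes}

The curve graph $\calC_S$ has the curves as vertices, with an edge of length one between any two that can be made disjoint. Write $d$ for its metric and $\calN_j(X)$ for the set of curves at distance at most $j$ from a set $X$.

Let $V$ be a compression body with $\bdy_+V=S$. A {\em meridian} of $V$ is a curve that bounds a disk in $V$, and $\calD_V$ is the set of meridians. The Dehn twist about a meridian extends over $V$, as a twist along the disk. The {\em distance} of a Heegaard splitting $V\cup_SW$ is the least value $d(\calD_V,\calD_W)$ of $d(x,y)$ with $x\in\calD_V$ and $y\in\calD_W$.

\subsection{Intersection numbers}

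Write $i(x,y)$ for geometric intersection number, and say that $x$ {\em crosses} $y$ if $i(x,y)>0$. Transverse curves realize this number exactly when they form no bigon, and finitely many curves can be put in such minimal position simultaneously~\cite[Section~1.2]{FM}.

For a multicurve $\calR$ let $\tau_\calR$ be the product of the positive Dehn twists about its curves. For all curves $x,z$ and every integer $k$ we have~\cite[Proposition~3.4]{FM}
\begin{equation}\label{Eq:Twist}
\Bigl|\, i(\tau_\calR^k(x),z)-|k|\sum_{p\in\calR} i(x,p)\,i(p,z)\Bigr|\le i(x,z).
\end{equation}

Two curves {\em fill} if every curve crosses at least one of them. In minimal position they then cut $S$ into disks.

\begin{lemma}\label{Lem:Product}
Suppose that $\alpha$ and $\beta$ fill, and set $|x|=i(x,\alpha)+i(x,\beta)$. Then $i(x,z)\le |x|\,|z|$ for all curves $x$ and $z$.
\end{lemma}

\begin{proof}
Put the four curves in minimal position, with no triple points. Then $\alpha\cup\beta$ cuts $x$ into $|x|$ arcs and $z$ into $|z|$ arcs. Straighten these arcs to chords of the complementary disks. Two chords meet at most once.
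\end{proof}

\subsection{Pants, waves and seams}

An essential arc in a pair of pants is a {\em seam} if its ends lie on different boundary circles, and a {\em wave} otherwise.

Cut $S$ along a multicurve $\calM$. A {\em corner} of $\calM$ is a resulting pair of pants with its boundary circles labelled $q,r,s$ in some order. (Two of these may come from the same curve of $\calM$.) The {\em excess} of a curve $x$ at this corner is
\[
e(x)=i(x,q)+i(x,r)-i(x,s).
\]
Call $x$ {\em balanced} for $\calM$ if its excess is positive at every corner. Applying \eqref{Eq:Twist} with $z=q,r,s$ gives, for any multicurve $\calR$,
\begin{equation}\label{Eq:Excess}
e(\tau_\calR^k(x))\ge |k|\sum_{p\in\calR} i(x,p)\,e(p)-\bigl(i(x,q)+i(x,r)+i(x,s)\bigr).
\end{equation}

\begin{lemma}\label{Lem:Wave}
Let $V$ be a compression body with $\bdy_+V=S$. Suppose that the curves of $\calM$ bound disjoint disks cutting $V$ into balls, each meeting $S$ in a pair of pants, and at most one copy of $T^2\times I$, meeting $S$ in a one-holed torus. Then no meridian of $V$ is balanced for $\calM$.
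\end{lemma}

\begin{proof}
Let $x$ be a meridian in minimal position with $\calM$. If $x$ misses $\calM$ then all its excesses vanish. Otherwise choose a disk for $x$ that meets the given disks only in arcs. An outermost arc cuts off a subdisk $E$. Then $w=E\cap S$ is an essential arc in a piece $Z$ of $S$, with both ends on one boundary circle $s$.

If $Z$ were the one-holed torus, $w$ would be nonseparating in $Z$, and $E$ would compress the boundary of $T^2\times I$. So $Z$ is a pair of pants, and $w$ cuts it into two annuli, one at each of the other boundary circles $q$ and $r$. Every arc of $x\cap Z$ that starts on $q$ or $r$ must therefore end on $s$. Hence $e(x)\le0$ at this corner.
\end{proof}

\section{High distance}

We turn to the main result.

\begin{theorem}\label{Thm:Main}
Let $g\ge 2$ and $n\ge 1$. Then some knot in $S^3$ has an exterior with a genus $g$ Heegaard splitting of distance greater than $n$.
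\end{theorem}

Let $F\subset S^2\subset S^3$ be the complement of $g+1$ open disks with disjoint closures. Thicken $F$, with thickness tapering to zero along $\bdy F$, to get a genus $g$ handlebody $W$. Its boundary $S$ consists of two copies of $F$ glued along $\bdy F$. The $g+1$ disks cut the closure $V$ of $S^3-W$ into two balls. So $S^3=V\cup_SW$ is a Heegaard splitting. Extend $\bdy F$ to a pants decomposition $\calP$ of $S$. Each curve of $\calP$ lies on the boundary of one of the two balls, and so is a meridian of $V$.

Next cut $F$ into hexagons along $3g-3$ disjoint arcs. The doubles of these arcs are meridians of $W$ and form a pants decomposition $\calQ$. Each of its pairs of pants consists of two copies of a hexagon, glued along their three sides in $\bdy F$. These sides are its three seams. Isotope the other curves of $\calP$, within the two copies of $F$, to meet the arcs minimally. They then pass through each hexagon from one cut side to a different one. Thus:
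\begin{itemize}
\item[$(*)$] $\calP$ meets each pair of pants of $\calQ$ only in seams, and all three types of seam occur.
\end{itemize}
In particular $\calP$ and $\calQ$ form no bigons. At a corner $q,r,s$ of $\calQ$, the excess of $p\in\calP$ is twice the number of its seams from $q$ to $r$. So $e(p)\ge0$ for every $p\in\calP$, and $e(p)>0$ for at least one.

Since $g\ge2$, the handlebody $V$ has infinitely many nonseparating meridians. Pick one, $\mu$, that is not in $\calP$. Choose a disk cutting $V$ into a solid torus $X$ with meridian $\mu$ and a handlebody $Y$. Its boundary $\delta$ cuts $S$ into a one-holed torus $T\supset\mu$ and a surface $S_0$. Let $\calP_0$ consist of $\delta$ together with meridians of $Y$ that cut $S_0$ into pairs of pants. Let $K_0$ be the core of $X$, and remove an open tubular neighborhood of it from $V$ to get a compression body $V_0$. Lemma~\ref{Lem:Wave} applies to $(V_0,\calP_0)$ and to $(W,\calQ)$.

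The argument has three steps.

\subsection*{Step 1}
Find a meridian $\alpha$ of $V$ such that:
\begin{enumerate}
\item[$\alpha1$:] $\alpha$ is balanced for $\calP_0$.
\item[$\alpha2$:] $\alpha$ crosses every curve of $\calP$.
\end{enumerate}

\subsection*{Step 2}
Find a meridian $\beta$ of $V$ such that:
\begin{enumerate}
\item[$\beta1$:] $\beta$ is balanced for $\calQ$.
\item[$\beta2$:] $\alpha$ and $\beta$ fill.
\end{enumerate}

\subsection*{Step 3}
Show that, for large $N$, the map $\Phi=\tau_\beta^N\circ\tau_\alpha^N$ satisfies
\[
d(\Phi^n(\calD_{V_0}),\calD_W)\ge 2n-1\qquad\text{for all } n\ge1.
\]

\subsection*{Conclusion}
The map $\Phi$ extends over $V$, being a product of twists about meridians. The exterior of the knot $K_n=\Phi^n(K_0)\subset S^3$ has the genus $g$ splitting $\Phi^n(V_0)\cup_SW$. By Step~3 its distance is at least $2n-1$, so $K_{n+1}$ is the required knot.

\subsection{Proof of Theorem~\ref{Thm:Main}}

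\subsection*{Step 1}

In each pair of pants of $S_0$ draw three disjoint seams, one of each type. Every boundary circle receives two endpoints. Join these up across each curve of $\calP_0$ other than $\delta$. The result is one arc with ends on $\delta$, and possibly some closed curves. Do the joining so that the number of components is least.

Then the two points on any $p\in\calP_0$ lie in the same component. This is clear for $\delta$. If it failed for another $p$, one of the two components would be closed, and rejoining with a half twist along $p$ would merge them. It follows that the three seams in each pair of pants lie in one component, and that adjacent pairs of pants give the same component. So we have a single arc $\gamma$.

Close $\gamma$ up to a curve $y$ using an arc in $T$ that meets $\mu$ once. Let $\alpha_0$ be the boundary of a regular neighborhood of $\mu\cup y$. It is a band sum of two parallel copies of $\mu$, so it bounds a disk in $V$.

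In $S_0$ the curve $\alpha_0$ consists of two copies of $\gamma$, and it cuts every pair of pants into disks. In $T$ it consists of two essential arcs, one running around each side of $\mu$. These cut $T$ into a disk and an annulus with core $\mu$. There are no bigons with $\calP_0$, and therefore:
\begin{enumerate}
\item[(i)] $i(\alpha_0,p)=4$ for every $p\in\calP_0$;
\item[(ii)] every curve other than $\mu$ crosses $\alpha_0$ or a curve of $\calP_0$.
\end{enumerate}

Set $\alpha=\tau_{\calP_0}^k(\alpha_0)$ with $k$ large. This is a meridian of $V$. It still meets each curve of $\calP_0$ four times, which gives $(\alpha1)$. Now let $z\in\calP$, so that $z\ne\mu$. If $z$ crosses a curve of $\calP_0$, then \eqref{Eq:Twist} gives $i(\alpha,z)\ge 4k-i(\alpha_0,z)$, which is positive for large $k$. If not, then $\tau_{\calP_0}$ fixes $z$, and $i(\alpha,z)=i(\alpha_0,z)>0$ by (ii). As $\calP$ is finite, $(\alpha2)$ holds for large $k$.

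\subsection*{Step 2}

Set $\beta=\tau_\calP^l(\alpha)$ with $l$ large. This too is a meridian of $V$. By $(*)$ and $(\alpha2)$, the sum $\sum_{p\in\calP}i(\alpha,p)\,e(p)$ is positive at every corner of $\calQ$. So \eqref{Eq:Excess} gives $(\beta1)$ for large $l$.

Suppose that a curve $z$ crosses neither $\alpha$ nor $\beta$. Then \eqref{Eq:Twist} gives $\sum_{p\in\calP}i(\alpha,p)\,i(p,z)=0$. By $(\alpha2)$, the curve $z$ crosses no curve of the pants decomposition $\calP$, and so belongs to $\calP$. But then $z$ crosses $\alpha$, a contradiction. This proves $(\beta2)$.

\subsection*{Step 3}

Write $|x|=i(x,\alpha)+i(x,\beta)$, which is positive by $(\beta2)$. Every curve lies in at least one of the sets
\[
A=\{x : i(x,\alpha)\ge i(x,\beta)\},\qquad B=\{x : i(x,\beta)\ge i(x,\alpha)\}.
\]
For $x\in A$ we have $0<|x|\le 2\,i(x,\alpha)$, and likewise for $B$ and $\beta$. Fix $N\ge5$ larger than $2(|q|+|r|+|s|)$ for all corners $q,r,s$ of $\calP_0$ and of $\calQ$.

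If $x,z\in A$, then \eqref{Eq:Twist} and Lemma~\ref{Lem:Product} give
\[
i(\tau_\alpha^N(x),z)\ge N\,i(x,\alpha)\,i(z,\alpha)-|x|\,|z|\ge (N-4)\,i(x,\alpha)\,i(z,\alpha)>0.
\]
So no curve within distance one of $\tau_\alpha^N(A)$ lies in $A$. By this and the symmetric statement,
\begin{equation}\label{Eq:Nest}
\calN_1(\tau_\alpha^N(A))\subset B,\qquad \calN_1(\tau_\beta^N(B))\subset A.
\end{equation}

Next let $x\in A$ and take a corner of $\calP_0$. There $e(\alpha)\ge1$ by $(\alpha1)$, so \eqref{Eq:Excess} and Lemma~\ref{Lem:Product} give
\[
e(\tau_\alpha^{-N}(x))\ge N\,i(x,\alpha)-|x|\,\bigl(|q|+|r|+|s|\bigr)>0.
\]
Thus every curve in $\tau_\alpha^{-N}(A)$ is balanced for $\calP_0$. In the same way, by $(\beta1)$, every curve in $U=\tau_\beta^N(B)$ is balanced for $\calQ$. By Lemma~\ref{Lem:Wave}, the set $\calD_{V_0}$ misses $\tau_\alpha^{-N}(A)$ and the set $\calD_W$ misses $U$. The first of these statements implies $\tau_\alpha^N(\calD_{V_0})\subset B$. Hence
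\begin{equation}\label{Eq:Ends}
\Phi(\calD_{V_0})\subset U,\qquad \calD_W\cap U=\emptyset.
\end{equation}

Homeomorphisms act on $\calC_S$ by isometries, so \eqref{Eq:Nest} yields
\[
\calN_2(\Phi(U))=\tau_\beta^N\bigl(\calN_1(\tau_\alpha^N(\calN_1(U)))\bigr)\subset\tau_\beta^N\bigl(\calN_1(\tau_\alpha^N(A))\bigr)\subset\tau_\beta^N(B)=U.
\]
By induction $\calN_{2n-2}(\Phi^{n-1}(U))\subset U$ for all $n\ge1$. With \eqref{Eq:Ends}, this shows that every curve within distance $2n-2$ of $\Phi^n(\calD_{V_0})$ lies in $U$, and so is not a meridian of $W$. This finishes Step~3, and with it the proof of Theorem~\ref{Thm:Main}. \qed

\section{Ruling out simple decompositions}
\label{Sec:Decompositions}

For $b\ge1$, a {\em $(t,b)$--decomposition} of a knot $K\subset S^3$ is a genus $t$ Heegaard splitting of $S^3$ in which each handlebody meets $K$ in $b$ simultaneously boundary-parallel arcs. The {\em tunnel number} of $K$ is one less than the Heegaard genus of its exterior. We need the following case of the main theorem of~\cite{Tomova}.

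\begin{theorem}[Tomova]\label{Thm:Tomova}
If $K\subset S^3$ has a $(t,b)$--decomposition, with $t,b\ge1$, then every Heegaard splitting of its exterior of genus greater than $t$ has distance at most $2t+2b$. \qed
\end{theorem}

The application now follows as in~\cite{MMS}.

\begin{theorem}\label{Thm:GB}
Given $t,b\ge 1$, some knot in $S^3$ of tunnel number $t$ admits no $(t,b)$--decomposition.
\end{theorem}

\begin{proof}
Take $g=t+1$ and $K=K_{t+b+1}$. Its splitting has distance at least $2t+2b+1$, so Theorem~\ref{Thm:Tomova} excludes a $(t,b)$--decomposition.

The tunnel number of $K$ is at most $t$. If it were smaller then, after stabilizing, $K$ would be a core of a handlebody in a genus $t$ splitting of $S^3$. A core is isotopic into the splitting surface, and can then be perturbed to have $b$ bridges. This would be a $(t,b)$--decomposition.
\end{proof}

\end{document}
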